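\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\RD}{\mathcal{R}}
\newcommand{\lab}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\LL}{LL}

\begin{document}

\title[Rigidity and Ringel duality for ADR algebras]{Rigidity and Ringel duality for Auslander--Dlab--Ringel algebras}
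\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16S50, 16W70. Secondary 16G10, 16G20.}
\keywords{Quasihereditary algebra, Ringel dual, ADR algebra, rigid module, Cartan matrix}

\begin{abstract}
Conde and Erdmann showed that the Ringel dual of the ADR algebra $R_A$ of an Artin algebra $A$ is $(R_{A\op})\op$ when $A$ is rigid as a left and as a right module. We prove the converse without side conditions: for connected $A$, the Ringel dual is opposite to an ADR algebra only if $A$ is rigid. Rigidity is also detected by Cartan matrices with their rows and columns in any order, and by the equality case of a general inequality between dimensions. For selfinjective algebras and for local algebras, the converse holds for every quasihereditary structure on $R_A$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every Artin algebra $A$ is an idempotent subalgebra of an algebra which is quasihereditary in the sense of Cline, Parshall and Scott (\cite{CPS}). Namely, if $A$ has radical $J$ and Loewy length $L$, one may take
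\[
\tilde R_A=\End_A\Big(\bigoplus_{j=1}^L A/J^j\Big)\op .
\]
This construction is due to Auslander (\cite{Aus}), and its quasihereditary structure to Dlab and Ringel (\cite{DR1}). The basic algebra $R_A$ of $\tilde R_A$ is known as the Auslander--Dlab--Ringel algebra (ADR algebra) of $A$. It depends only on the Morita equivalence class of $A$, so we always take $A$ to be basic.

A quasihereditary algebra $R$ has a Ringel dual $\RD(R)$ (\cite{Rin}), and one may ask when the Ringel dual of an ADR algebra arises again from the ADR construction. Recall that a module is \emph{rigid} when its radical series and its socle series agree. Call $A$ \emph{left rigid} if the module ${}_AA$ is rigid, \emph{right rigid} if $A_A$ is rigid, and \emph{rigid} if both hold. The main theorem of Conde and Erdmann (\cite[Theorem A]{CE}) states that
\begin{equation}\label{eq:CE}
\RD(R_A)\cong (R_{A\op})\op
\end{equation}
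for every rigid algebra $A$. Coulembier (\cite{Cou}) then computed the Ringel dual of an arbitrary finite-dimensional ADR algebra in terms of a system of ideals of $A$. Kalck and Karmazyn (\cite{KK}) proved a formula similar to \eqref{eq:CE} for endomorphism algebras attached to certain monomial algebras.

Two partial converses of \eqref{eq:CE} are known. In \cite[Theorem B]{CE}, rigidity of a connected finite-dimensional algebra is deduced from an equality of Cartan matrices under three assumptions: the simple modules have one-dimensional endomorphism rings, the projective cover and the injective hull of each simple module have equal Loewy lengths, and the labels of the two matrices are matched by one prescribed bijection. In \cite[Theorem C(iii)]{Cou} it is shown that the dual of the system of ideals of $A$ equals the system of $A\op$ exactly when $A$ is rigid. Both statements concern one particular identification. They leave room for isomorphisms which ignore the quasihereditary structure, and for isomorphisms which involve the ADR algebra of some other algebra. Our main result excludes these possibilities.

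We say that two matrices \emph{agree up to permutations} if one is obtained from the other by permuting the rows and, independently, the columns. The symbol $\ell$ denotes length over the base ring of $A$; over a field this is the dimension.

\begin{mainthm}[Main Theorem]\label{thm:A}
Let $A$ be a connected Artin algebra with Loewy length $L$. The following are equivalent:
\begin{enumerate}
\item $A$ is rigid, that is, its indecomposable projective modules and its indecomposable injective modules are all rigid of Loewy length $L$;
\item $\RD(R_A)\cong(R_{A\op})\op$;
\item the ring $\RD(R_A)\op$ is Morita equivalent to the ADR algebra of some Artin algebra;
\item the Cartan matrices of $\RD(R_A)$ and $(R_{A\op})\op$ agree up to permutations;
\item $\ell(\RD(R_A))=\ell(\tilde R_{A\op})$.
\end{enumerate}
The Artin algebra in \textup{(3)} is necessarily Morita equivalent to $A\op$.
\end{mainthm}

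The implication from (1) to (2) is the theorem of Conde and Erdmann; our contribution is that each of (2)--(5) implies (1). For (3) and (4) this rests on a description of all pairs of algebras for which the relevant Cartan matrices agree. We write $P_i^A$ for the projective cover of the simple $A$-module $L_i^A$.

\begin{mainthm}\label{thm:B}
Let $A$ and $B$ be Artin algebras. The Cartan matrices of $\RD(R_A)$ and $(R_{B\op})\op$ agree up to permutations if and only if the following hold:
\begin{enumerate}
\item every block of $A$ is left rigid, and every block of $B$ is right rigid;
\item the simple modules of $A$ and $B$ can be labelled by the same set in such a way that $[\Rad^jP_i^A:L_k^A]=[\Rad^jP_i^B:L_k^B]$ for all $i$, $k$ and all $j\ge0$.
\end{enumerate}
\end{mainthm}

Condition (5) is the equality case of an inequality which holds in general. For blocks of finite groups, and for local algebras, it can be sharpened so that the dimensions of the two sides of \eqref{eq:CE} decide whether they are isomorphic.

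\begin{mainthm}\label{thm:C}
Let $A$ be a connected Artin algebra. Then $\ell(\RD(R_A))\le\ell(\tilde R_{A\op})$. If $A$ is selfinjective, or if all indecomposable injective $A$-modules have the same Loewy length, then moreover $\ell(\RD(R_A))\le\ell(R_{A\op})$. In each case, equality holds if and only if $A$ is rigid.
\end{mainthm}

So far the Ringel dual has been formed with respect to the order of Dlab and Ringel. The algebra $R_A$ may be quasihereditary for other orders as well, and then \eqref{eq:CE} can hold without rigidity (Example \ref{ex:order}). This does not happen for selfinjective or local algebras.

\begin{mainthm}\label{thm:D}
Let $A$ be a connected Artin algebra which is selfinjective or local, and let $\sqsubseteq$ be any partial order for which $R_A$ is quasihereditary. The opposite of the Ringel dual of $(R_A,\sqsubseteq)$ is Morita equivalent to an ADR algebra if and only if $A$ is rigid and $\sqsubseteq$ has the same standard modules as the order of Dlab and Ringel.
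\end{mainthm}

Here Ringel duality cannot be weakened to derived equivalence, even when $A$ is both selfinjective and local (Example \ref{ex:derived}).

Finally, we treat the question without passing to the opposite algebra. By \cite[Theorem C]{CE}, the algebra $R_A$ is Ringel selfdual, as a quasihereditary algebra, precisely when $A$ is a selfinjective Nakayama algebra. No further cases appear if the quasihereditary structure is forgotten and a second algebra is allowed.

\begin{mainthm}\label{thm:E}
Let $A$ and $B$ be Artin algebras. The rings $\RD(R_A)$ and $R_B$ are Morita equivalent if and only if $A$ is a selfinjective Nakayama algebra and $B$ is Morita equivalent to $A$.
\end{mainthm}

The paper is organised as follows. Section \ref{sec:background} fixes notation and records the known results that we use. In Section \ref{sec:matrix} the two sides of \eqref{eq:CE} are written as matrix rings. Section \ref{sec:cartan} contains the proof of Theorem \ref{thm:B}, whose main step is to recover the labels of the simple modules from the Cartan matrices. Theorems \ref{thm:C} and \ref{thm:A} are proved in Section \ref{sec:main}. Sections \ref{sec:orders} and \ref{sec:same} deal with Theorems \ref{thm:D} and \ref{thm:E}.

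\section{Background}\label{sec:background}

Throughout, $A$ and $B$ are basic Artin algebras. Modules are finitely generated, and are left modules unless stated otherwise. We write $D$ for the standard duality, $\LL(M)$ for the Loewy length of $M$, and $[M:L_k]$ for a composition multiplicity.

Let $J$ be the radical of $A$, with the convention $J^m=A$ for $m\le0$. Choose a complete set $e_1,\dots,e_n$ of primitive orthogonal idempotents. Put $P_i=Ae_i$, $L_i=P_i/JP_i$, $Q_i=D(e_iA)$, and
\[
l_i=\LL(P_i),\qquad q_i=\LL(Q_i)=\LL(e_iA).
\]
We say that there is an \emph{arrow} $i\to k$ if $[JP_i/J^2P_i:L_k]\ne0$, that is, if $e_kJe_i\neq e_kJ^2e_i$. Whenever $[P_i:L_k]\neq0$, there is a path of arrows from $i$ to $k$. The corresponding data for $B$ carry an index $B$, and the idempotents of $B$ are denoted by $f_y$.

\subsection{Quasihereditary algebras}

Let $R$ be an Artin algebra whose simple modules $L_v$, with projective covers $P_v$, are labelled by a poset $(\Phi,\sqsubseteq)$. The \emph{standard module} $\Delta(v)$ is the largest quotient of $P_v$ having only composition factors $L_u$ with $u\sqsubseteq v$. Costandard modules are defined dually. The algebra is \emph{quasihereditary} if, for every $v$, we have $[\Delta(v):L_v]=1$ and the kernel of $P_v\to\Delta(v)$ is filtered by modules $\Delta(u)$ with $u\sqsupset v$. In that case the standard modules do not change when the order is refined (see \cite{DR2}).

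By \cite{Rin}, the modules having both a standard and a costandard filtration form the category $\add T$ for a basic tilting module $T=\bigoplus_{v\in\Phi}T(v)$, the \emph{characteristic tilting module}. Each $T(v)$ is indecomposable and has only composition factors $L_u$ with $u\sqsubseteq v$. The module $T$ is determined by the standard modules, and $\add T$ contains every projective-injective module. The \emph{Ringel dual} is the basic algebra $\RD(R)=\End_R(T)\op$. It is derived equivalent to $R$.

\subsection{The ADR algebra}

We have $R_A=\End_A(G)\op$, where
\[
G=G_A=\bigoplus_{(i,j)\in\Lambda}P_i/J^jP_i,\qquad \Lambda=\{(i,j):1\le i\le n,\ 1\le j\le l_i\}.
\]
The simple $R_A$-module $L_{i,j}$ has projective cover $P_{i,j}=\Hom_A(G,P_i/J^jP_i)$ and injective hull $Q_{i,j}=D\Hom_A(P_i/J^jP_i,G)$. The order of Dlab and Ringel is given by $(i,j)\lhd(k,l)\Leftrightarrow j>l$. The symbols $\Delta(i,j)$, $T(i,j)$, $T$ and $\RD(R_A)$ always refer to this order.

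\begin{thm}[{\cite[\S\S3--5]{Con}; see \cite[\S2.2]{CE} for Artin algebras}]\label{thm:conde}
The algebra $R_A$ is quasihereditary for $\unlhd$, and the following hold.
\begin{enumerate}
\item $\Delta(i,j)=P_{i,j}/\Hom_A(G,JP_i/J^jP_i)$, and this module has composition factors $L_{i,j},\dots,L_{i,l_i}$.
\item $T(i,1)=Q_{i,l_i}=\Hom_A(G,Q_i)$, and for $1\le j<l_i$ there is an exact sequence
\[
0\longrightarrow T(i,j+1)\longrightarrow Q_{i,l_i}\longrightarrow Q_{i,j}\longrightarrow0 .
\]
\end{enumerate}
\end{thm}

As in \cite{CE}, we abbreviate
\[
S_A=(R_{A\op})\op=\End_{A\op}\Big(\bigoplus_{i=1}^n\bigoplus_{m=1}^{q_i}e_iA/e_iJ^m\Big)\cong\End_A\Big(\bigoplus_{i=1}^n\bigoplus_{m=1}^{q_i}\Soc_mQ_i\Big)\op .
\]

\subsection{Radical and socle series}

For $j,l\ge0$ consider the two-sided ideals
\[
U(j,l)=\{a\in A:J^la\subseteq J^j\},\qquad V(j,l)=\{a\in A:aJ^l\subseteq J^j\}.
\]
Both contain $J^{j-l}$. If $A$ has Loewy length $L$, then $U(L,l)=\Soc_l({}_AA)$ and $V(L,l)=\Soc_l(A_A)$. So $A$ is left rigid if and only if $U(L,l)=J^{L-l}$ for all $l$, which says that every $P_i$ is rigid of Loewy length $L$. Likewise, $A$ is right rigid if and only if every $Q_i$ is rigid of Loewy length $L$.

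\begin{lem}\label{lem:rigid}
Let $0\le j\le L$ and $l\geq 0$. If $A$ is left rigid, then $U(j,l)=J^{j-l}$. If $A$ is right rigid, then $V(j,l)=J^{j-l}$.
\end{lem}
\begin{proof}
In the first case, $J^{j-l}\subseteq U(j,l)\subseteq U(L,L-j+l)=J^{j-l}$. The second case is symmetric.
\end{proof}

\begin{lem}\label{lem:selfinj}
Let $A$ be selfinjective and $x\in A$. For $a,b\ge0$, the validity of $J^axJ^b=0$ depends only on $a+b$. In particular, $\Soc_l({}_AA)=\Soc_l(A_A)$ for all $l$, and $l_i=q_i$ for all $i$.
\end{lem}
\begin{proof}
The left and the right socle of a selfinjective Artin algebra coincide (\cite[\S15]{Lam}). So $J^{a+1}xJ^b=0$ and $J^axJ^{b+1}=0$ both say that $J^axJ^b$ lies in the socle.
\end{proof}

\section{The algebras \texorpdfstring{$\RD(R_A)$ and $S_B$}{R(R\_A) and S\_B} as matrix rings}\label{sec:matrix}

It is convenient to shift the labels of the tilting modules. Put
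\[
\Lambda'=\{\lab{i,j}:1\le i\le n,\ 0\le j<l_i\},\qquad T\lab{i,j}=T(i,j+1).
\]
For finite-dimensional algebras the next result is, up to conventions, due to Coulembier (\cite[Theorems B and C]{Cou}). We derive it for Artin algebras from Theorem \ref{thm:conde}.

\begin{prop}\label{prop:matrix}
For $\lab{k,l},\lab{i,j}\in\Lambda'$ there are isomorphisms
\[
\Hom_{R_A}(T\lab{k,l},T\lab{i,j})\cong e_kU(j,l)e_i\,/\,e_k\Soc_lP_i .
\]
They identify $\RD(R_A)$ with the matrix ring having these entries, with multiplication induced by that of $A$.
\end{prop}
\begin{proof}
Regard right $R_A$-modules as covariant functors on $\add G$. Let $1\le l<l_k$. By Theorem \ref{thm:conde} and Yoneda's lemma, $DT\lab{k,l}$ is the cokernel of a monomorphism
\[
\Hom_A(\pi,-):\Hom_A(P_k/J^lP_k,-)\longrightarrow\Hom_A(P_k,-)
\]
for some $\pi:P_k\to P_k/J^lP_k$. As $L_k\in\add G$, the composite of $\pi$ with the projection onto $L_k$ is nonzero. Hence $\pi$ is surjective, with kernel $J^lP_k$. Therefore $DT\lab{k,l}$ is the functor
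\[
X\longmapsto e_kX/e_k\Soc_lX .
\]
The same presentation and the same formula hold for $l=0$.

Now use this presentation for $DT\lab{i,j}$. A morphism $DT\lab{i,j}\to DT\lab{k,l}$ amounts to an element of $e_kP_i/e_k\Soc_lP_i$ which is sent to zero by the map induced by $P_i\to P_i/J^jP_i$. The class of $a\in e_kAe_i$ has this property exactly when $J^la\subseteq J^j$. The corresponding morphism is induced by left multiplication by $a$, from $e_iX$ to $e_kX$. This proves both assertions.
\end{proof}

The simple $S_B$-modules are labelled by $\Gamma=\{[y,m]:1\le m\le q^B_y\}$, where $y$ runs over the labels of the simple $B$-modules. Evaluation at $f_y$ gives
\begin{equation}\label{eq:S}
\Hom_{B\op}(f_yB/f_yJ_B^m,\,f_zB/f_zJ_B^r)\cong f_zV_B(r,m)f_y\,/\,f_zJ_B^rf_y
\end{equation}
for all $m,r\geq1$. So $S_B$ is the matrix ring with this entry in position $([z,r],[y,m])$.

\begin{rem}\label{rem:corner}
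The idempotent subalgebra of $\RD(R_A)$ on the labels $\lab{i,0}$ is $A$. The idempotent subalgebra of $S_B$ on the labels $[y,q_y^B]$ is $B$.
\end{rem}

\begin{cor}[{\cite[Theorem A]{CE}}]\label{cor:CE}
If $A$ is rigid, then $\RD(R_A)\cong S_A$ as algebras over the base ring.
\end{cor}
\begin{proof}
We have $l_i=q_i=L$ for all $i$. By Lemma \ref{lem:rigid}, the entry of $\RD(R_A)$ in position $(\lab{k,l},\lab{i,j})$ and the entry of $S_A$ in position $([k,L-l],[i,L-j])$ are both $e_kJ^{j-l}e_i/e_kJ^{L-l}e_i$.
\end{proof}

\begin{cor}\label{cor:H}
The functor
\[
H=\Hom_{R_A}\Big(\bigoplus_kT\lab{k,0},-\Big):\add T\longrightarrow\Mod A
\]
is faithful and sends $T\lab{i,j}$ to $J^jP_i$. It is full if and only if $A$ is selfinjective, and in that case $\RD(R_A)\cong\End_A(\bigoplus_{\lab{i,j}\in\Lambda'}J^jP_i)\op$.
\end{cor}
\begin{proof}
By Proposition \ref{prop:matrix}, $HT\lab{i,j}=J^jP_i$, and $H$ sends the class of $a\in e_kU(j,l)e_i$ to right multiplication by $a$. Thus $H$ identifies $\Hom_{R_A}(T\lab{k,l},T\lab{i,j})$ with the set of those maps $J^lP_k\to J^jP_i$ which extend to a map $P_k\to P_i$. If $A$ is selfinjective, all maps extend. Conversely, if all maps $JP_k\to P_i$ extend, then $\Ext^1_A(L_k,A)=0$ for all $k$, so $A$ is selfinjective.
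\end{proof}

\section{Cartan matrices}\label{sec:cartan}

In this section we prove Theorem \ref{thm:B}. The columns of a Cartan matrix are the dimension vectors of the indecomposable projective modules, and we compare such vectors entrywise. Two devices are taken from \cite[\S4]{CE}: forming differences of consecutive columns, and comparing Loewy lengths along arrows. The additional difficulty is that no matching of the labels is given.

\subsection{The Cartan matrix of \texorpdfstring{$\RD(R_A)$}{R(R\_A)}}

For $v=\lab{i,j}$ and $w=\lab{k,l}$, let $p_v(w)=p_{i,j}(k,l)$ be the multiplicity of the simple $\RD(R_A)$-module with label $w$ in the projective module with label $v$. It is the length of the $(w,v)$ entry of the matrix ring, as a left module over the $(w,w)$ entry. The latter is a quotient of $e_kAe_k$, so
\[
p_{i,j}(k,l)=[U(j,l)e_i/\Soc_lP_i:L_k].
\]
For $j=l_i$ this formula gives the vector $p_{i,l_i}=0$. Note the special cases
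\begin{equation}\label{eq:p}
p_{i,j}(k,0)=[J^jP_i:L_k],\qquad p_{i,0}(k,l)=[P_i/\Soc_lP_i:L_k].
\end{equation}

\begin{lem}\label{lem:p}
Put $d_{i,j}=p_{i,j}-p_{i,j+1}$ for $\lab{i,j}\in\Lambda'$.
\begin{enumerate}
\item We have $d_{i,j}\ge0$. Moreover $d_{i,j}(k,l)=0$ for $l>j$, and $d_{i,j}(k,j)=\delta_{ik}$.
\item If $p_{i,j}\le p_{i',j'}$ and $i\ne i'$, where $\lab{i,j},\lab{i',j'}\in\Lambda'$, then $l_i<l_{i'}$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $d_{i,j}(k,l)=[U(j,l)e_i/U(j+1,l)e_i:L_k]$. For $l>j$ both modules equal $P_i$. For $l=j$ the first is $P_i$, and the second contains $JP_i$. The second does not contain $e_i$, because $j<l_i$. This proves (1).

In the situation of (2), part (1) gives $d_{i,l_i-1}\le p_{i,j}\le p_{i',j'}\le p_{i',0}$. Hence $p_{i',0}(i,l_i-1)\ne0$. By \eqref{eq:p}, some $a\in e_iAe_{i'}\subseteq J$ satisfies $J^{l_i-1}a\neq0$. Therefore $J^{l_i}P_{i'}\ne0$.
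\end{proof}

\subsection{The Cartan matrix of \texorpdfstring{$S_B$}{S\_B}}

Let $s_{y,m}$ be the dimension vector of the projective $S_B$-module with label $[y,m]$. In the same way, \eqref{eq:S} gives
\begin{equation}\label{eq:sgeneral}
s_{y,m}(z,r)=[V_B(r,m)f_y/J_B^rP_y^B:L_z^B].
\end{equation}
For $m=0$ this formula gives $s_{y,0}=0$. Since $V_B(1,m)=B$ for $m\ge1$, and since $f_yJ_B^m=0$ for $m=q^B_y$, we have
\begin{equation}\label{eq:s}
s_{y,m}(z,1)=\delta_{yz}\quad(m\geq1),\qquad s_{y,q_y^B}(z,r)=[P_y^B/J_B^rP_y^B:L_z^B].
\end{equation}

\begin{lem}\label{lem:s}
Put $t_{y,m}=s_{y,m}-s_{y,m-1}$ for $[y,m]\in\Gamma$.
\begin{enumerate}
\item We have $t_{y,m}\ge0$. Moreover $t_{y,m}(z,r)=0$ for $r<m$, and $t_{y,m}(z,m)=\delta_{yz}$.
\item For $[y,m],[y',m']\in\Gamma$, we have $s_{y,m}\le s_{y',m'}$ if and only if $y=y'$ and $m\le m'$.
\item If $s_{y,1}$ has only one nonzero entry, then $P_y^B$ is simple.
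\end{enumerate}
\end{lem}
\begin{proof}
We have $t_{y,m}(z,r)=[V_B(r,m)f_y/V_B(r,m-1)f_y:L^B_z]$. For $r<m$ both modules equal $P^B_y$. For $r=m$ the first is $P_y^B$, and the second contains $J_BP_y^B$. The second does not contain $f_y$, because $m\le q_y^B$. This proves (1). Part (2) follows from (1) and the first formula in \eqref{eq:s}.

If $P_y^B$ is not simple, there is an arrow $y\to z$ of $B$. Then $q^B_z\ge2$, and $s_{y,1}(z,2)\ne0$ because $J_B\subseteq V_B(2,1)$. As $s_{y,1}(y,1)=1$, this proves (3).
\end{proof}

\subsection{Recovering the labels}

The two Cartan matrices agree up to permutations precisely when there are bijections $\rho,\sigma:\Lambda'\to\Gamma$ such that
\begin{equation}\label{eq:match}
p_v(w)=s_{\rho v}(\sigma w)\qquad\text{for all }v,w\in\Lambda'.
\end{equation}

\begin{prop}\label{prop:labels}
Suppose that \eqref{eq:match} holds. Then $\rho=\sigma$, and the simple $B$-modules can be labelled by $1,\dots,n$ in such a way that
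\[
q_i^B=l_i\quad\text{and}\quad\rho\lab{i,j}=[i,l_i-j]\qquad\text{for all }\lab{i,j}\in\Lambda'.
\]
Furthermore, $l_i\le l_k$ for every arrow $i\to k$ of $A$.
\end{prop}

The columns of each matrix fall into increasing chains. We first show that every chain for $S_B$ is a concatenation of chains for $\RD(R_A)$, and then that only one chain occurs in each concatenation.

\begin{proof}
\emph{Step 1: the form of $\rho$.} By Lemma \ref{lem:p}(1), the vectors $p_{i,l_i-1},\dots,p_{i,0}$ are strictly increasing. By Lemma \ref{lem:s}(2), the labels $\rho\lab{i,l_i-1},\dots,\rho\lab{i,0}$ have a common first coordinate and strictly increasing second coordinates. Let $I_y$ be the set of those $i$ for which this first coordinate is $y$. The sets $I_y$ are nonempty and partition $\{1,\dots,n\}$.

Let $i\ne i'$ lie in $I_y$. Any two columns $p_{i,j}$ and $p_{i',j'}$ are then comparable. By Lemma \ref{lem:p}(2), we have $l_i\ne l_{i'}$, and the smaller column always belongs to the index with the smaller Loewy length. Consequently
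\begin{equation}\label{eq:mu}
\rho\lab{i,j}=[y,\mu_i-j]\quad\text{for }i\in I_y,\qquad\text{where}\quad\mu_i=\sum_{x\in I_y,\ l_x\le l_i}l_x .
\end{equation}
Order $I_y$ by Loewy length, and write $i^-$ for the immediate predecessor of $i$ in $I_y$, if there is one. Then $l_{i^-}<l_i$ and $\mu_{i^-}<\mu_i$.

\emph{Step 2: $\rho=\sigma$.} Let $v=\lab{i,j}$. By \eqref{eq:match} and \eqref{eq:mu},
\begin{equation}\label{eq:dt}
d_v(w)=\begin{cases}t_{\rho v}(\sigma w)+p_{i^-,0}(w)&\text{if $j=l_i-1$ and $i^-$ exists,}\\ t_{\rho v}(\sigma w)&\text{otherwise.}\end{cases}
\end{equation}
For $w=\sigma^{-1}\rho v$ we get $d_v(w)\ge t_{\rho v}(\rho v)=1$. By Lemma \ref{lem:p}(1), the permutation $\sigma^{-1}\rho$ either fixes $v$ or lowers its second coordinate. A permutation of $\Lambda'$ preserves the sum of all second coordinates, so $\sigma^{-1}\rho$ is the identity.

\emph{Step 3: arrows.} We claim that every arrow $i\to k$ of $A$ satisfies
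\begin{equation}\label{eq:arrow}
\mu_i\le\mu_k,\qquad\text{or else}\qquad k=i^-,\quad l_i=2,\quad l_k=1.
\end{equation}
Indeed, $l_i\ge2$, and $d_{i,1}(k,0)=[JP_i/J^2P_i:L_k]\ne0$ by \eqref{eq:p}. If $t_{\rho\lab{i,1}}(\rho\lab{k,0})\ne0$, then Lemma \ref{lem:s}(1) gives $\mu_i-1<\mu_k$, since the two labels are distinct. Otherwise \eqref{eq:dt} shows that $l_i=2$, that $i^-$ exists, and that $[P_{i^-}:L_k]\neq0$. Then $l_{i^-}=1$, so $k=i^-$.

\emph{Step 4: each $I_y$ has one element.} Suppose that $k=i^-$ for some $i\in I_y$. Then $p_{k,0}\le p_{i,0}$, so $[P_i:L_k]\ne0$ and there is a path from $i$ to $k$. As $\mu_k<\mu_i$, some arrow of this path is of the second kind in \eqref{eq:arrow}, say $h\to h^-$. The module $P_{h^-}$ is simple, so the path stops there. Thus $h^-=k$ and $h=i$, whence $l_i=2$ and $l_k=1$. This argument applies to every element of $I_y$ which has a predecessor. Hence $I_y=\{k,i\}$ and
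\[
\rho\lab{k,0}=[y,1],\qquad\rho\lab{i,1}=[y,2],\qquad\rho\lab{i,0}=[y,3].
\]

Since $P_k$ is simple, $p_{k,0}$ has only one nonzero entry. By Lemma \ref{lem:s}(3), the module $P_y^B$ is simple. So \eqref{eq:sgeneral} gives $s_{y,3}(z,r)\le\delta_{yz}$. By \eqref{eq:p} and \eqref{eq:match}, the only composition factors of $P_i$ are therefore $L_i$ and $L_k$, each occurring once. In other words, $P_i$ is uniserial of length two with socle $L_k$.

On the other hand $q_y^B=3$, so $B$ has an arrow $x\to y$. Here $x\ne y$, because $P_y^B$ is simple. Let $u$ be the last element of $I_x$, so that $\rho\lab{u,0}=[x,q_x^B]$. By \eqref{eq:p}, \eqref{eq:s} and \eqref{eq:match},
\[
[P_u/\Soc P_u:L_i]=s_{x,q^B_x}(y,2)\ne0,\qquad[P_u:L_k]=s_{x,q^B_x}(y,1)=0 .
\]
The first relation yields a map $P_i\to P_u$ whose image is not semisimple. Such a map is injective, which contradicts the second relation.

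We may now label the simple $B$-modules so that $I_i=\{i\}$. Then $\mu_i=l_i=q_i^B$, and the remaining assertions follow from \eqref{eq:mu} and \eqref{eq:arrow}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that the Cartan matrices agree up to permutations. With the labelling of Proposition \ref{prop:labels}, we have $q_i^B=l_i$ and
\begin{equation}\label{eq:natural}
p_{i,j}(k,l)=s_{i,l_i-j}(k,l_k-l).
\end{equation}
For $j=0$ this reads
\begin{equation}\label{eq:top}
[P_i/\Soc_lP_i:L_k]=[P_i^B/J_B^{l_k-l}P_i^B:L_k^B]\qquad(0\le l<l_k).
\end{equation}
Since $f_kJ_B^{l_k}=0$, the case $l=0$ gives $[P_i:L_k]=[P_i^B:L_k^B]$. In particular the blocks of $A$ and $B$ correspond, and we may assume that both algebras are connected.

Let $i\to k$ be an arrow of $B$ with $i\ne k$. Then $l_k=q_k^B\ge2$, and the right hand side of \eqref{eq:top} is nonzero for $l=l_k-2$. So some $a\in e_kAe_i\subseteq J$ satisfies $J^{l_k-2}a\ne0$, and hence $l_i\ge l_k$. Now let $i\to k$ be an arrow of $A$. Then $[P_i^B:L_k^B]\ne0$, so $B$ has a path from $i$ to $k$, and again $l_i\ge l_k$. Proposition \ref{prop:labels} supplies the reverse inequality. Thus all the numbers $l_i=q_i^B$ have a common value $L$, which is the Loewy length of both $A$ and $B$.

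For $0<j<L$ we now have
\begin{align*}
[J^jP_i:L_k]&\le[\Soc_{L-j}P_i:L_k]=[J_B^jP_i^B:L_k^B]\\
&\le[V_B(L,L-j)f_i:L_k^B]=[J^jP_i:L_k].
\end{align*}
The inequalities come from inclusions of modules. The first equality follows from \eqref{eq:top} for $l=0$ and $l=L-j$, and the second is \eqref{eq:natural} for $l=0$. So equality holds throughout, for all $i$ and $k$. Therefore $\Soc_{L-j}({}_AA)=J^j$ and $\Soc_{L-j}(B_B)=J_B^j$, and condition (2) holds as well.

Conversely, assume (1) and (2). By (2), the blocks of $A$ and $B$ correspond and have the same Loewy lengths. So we may assume that both algebras are connected of Loewy length $L$. By (1), $l_i=L=q_i^B$ for all $i$. Lemma \ref{lem:rigid} and (2) then give
\[
p_{i,j}(k,l)=[J^{j-l}P_i/J^{L-l}P_i:L_k]=s_{i,L-j}(k,L-l).\qedhere
\]
\end{proof}

\begin{rem}
Let $K$ be a field, and let $A$ be the quotient of $K\langle x,y\rangle$ by $x^2$, $xy$ and all words of length three. This algebra is left rigid but not right rigid. By Theorem \ref{thm:B} with $B=A\op$, the Cartan matrices of $\RD(R_A)$ and $(R_A)\op$ agree up to permutations. Hence $A\op$ cannot be replaced by an arbitrary algebra in condition (4) of Theorem \ref{thm:A}.
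\end{rem}

\section{Theorem \ref{thm:A}}\label{sec:main}

\subsection{Comparing lengths}

The remaining ingredient for Theorem \ref{thm:A} is Theorem \ref{thm:C}. Both of its inequalities are instances of the following result.

\begin{prop}\label{prop:length}
Let $A$ be connected, and let $N_1,\dots,N_n$ be positive integers such that $J^ae_iJ^b=0$ whenever $a,b\ge0$ and $a+b\ge N_i$. Put
\[
M=\bigoplus_{i=1}^n\bigoplus_{m=1}^{N_i}e_iA/e_iJ^m .
\]
Then $\ell(\RD(R_A))\le\ell(\End_{A\op}(M))$. If equality holds, then $A$ is rigid.
\end{prop}
\begin{proof}
Note that $l_i\le N_i$. By Proposition \ref{prop:matrix} and \eqref{eq:S}, the two lengths are $\sum_{k,i}X_{ki}$ and $\sum_{k,i}Y_{ki}$, where
\begin{align*}
X_{ki}&=\sum_{m=1}^{N_i}\sum_{l\ge0}\ell\big(e_kU(N_i-m,l)e_i/e_k\Soc_lP_i\big),\\
Y_{ki}&=\sum_{m=1}^{N_i}\sum_{r=1}^{N_k}\ell\big(e_kV(r,m)e_i/e_kJ^re_i\big).
\end{align*}
Here we have included in $X_{ki}$ the terms with $N_i-m\ge l_i$ or $l\ge l_k$, which are zero.

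Fix $k$ and $i$. Write $c=\ell(e_kAe_i)$, $\alpha_l=\ell(e_k\Soc_lP_i)$ and $\beta_r=\ell(e_kJ^re_i)$. Thus $\alpha_l=c$ for large $l$, and $\beta_r=c$ for $r\le0$. There are inclusions
\begin{align}
U(N_i-m,l)e_i&\subseteq\Soc_{l+m}P_i,\label{eq:inc1}\\
e_kJ^{N_k-l}e_i&\subseteq e_k\Soc_lP_i,\label{eq:inc2}\\
J^{r-m}&\subseteq V(r,m).\label{eq:inc3}
\end{align}
The first holds because $J^{N_i}e_i=0$, and the second by the hypothesis on $N_k$. Using them in this order, and evaluating telescoping sums, we obtain
\begin{align*}
X_{ki}&\le\sum_{m=1}^{N_i}\sum_{l\ge0}(\alpha_{l+m}-\alpha_l)=\sum_{m=1}^{N_i}\sum_{l=0}^{m-1}(c-\alpha_l)\\
&\le\sum_{m=1}^{N_i}\sum_{l=0}^{m-1}(c-\beta_{N_k-l})=\sum_{m=1}^{N_i}\sum_{r=1}^{N_k}(\beta_{r-m}-\beta_r)\le Y_{ki}.
\end{align*}
This proves the inequality.

Suppose that equality holds. Then all three estimates are termwise equalities, for all $k$ and $i$. From \eqref{eq:inc1} with $l=0$, from \eqref{eq:inc2}, and from \eqref{eq:inc3} with $r=N_k$, we get
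\begin{equation}\label{eq:equal}
e_kJ^{N_i-m}e_i=e_k\Soc_mP_i=e_kJ^{N_k-m}e_i=e_kV(N_k,m)e_i\qquad(0\le m<N_i);
\end{equation}
for $m=0$ all four terms are zero. Let $i\to k$ be an arrow, so that $N_i\ge2$, and put $d=N_k-N_i$. Taking $m=N_i-1$ and $m=N_i-2$ gives
\[
e_kJe_i=e_kJ^{1+d}e_i,\qquad e_kJ^2e_i=e_kJ^{2+d}e_i .
\]
Since $e_kJe_i\ne e_kJ^2e_i$, the first equation excludes $d>0$ and the second excludes $d<0$. As $A$ is connected, all $N_i$ have a common value $N$, and $J^N=0$. Now \eqref{eq:equal} says that $\Soc_m({}_AA)=J^{N-m}=\Soc_m(A_A)$ for $0\le m<N$. Hence $A$ is rigid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The numbers $N_i=L$ always satisfy the hypothesis of Proposition \ref{prop:length}, and for them $\End_{A\op}(M)\op=\tilde R_{A\op}$. The numbers $N_i=q_i$ satisfy it if all $q_i$ are equal, since then $q_i=L$. By Lemma \ref{lem:selfinj} they also satisfy it if $A$ is selfinjective. For these numbers, $\End_{A\op}(M)\op=R_{A\op}$. This proves both inequalities, and shows that equality forces $A$ to be rigid. If $A$ is rigid, then $\tilde R_{A\op}=R_{A\op}$, and equality holds by Corollary \ref{cor:CE}.
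\end{proof}

\begin{rem}
The second inequality in Theorem \ref{thm:C} needs some hypothesis. For the path algebra of $1\to2$, the algebras $\RD(R_A)$ and $S_A$ have dimensions $6$ and $5$. For the path algebra of $1\leftarrow2\to3$ both have dimension $9$, although $A$ is not rigid.
\end{rem}

\subsection{Proof of Theorem \ref{thm:A}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Corollary \ref{cor:CE}, (1) implies (2). Clearly (2) implies (3) and (4). Theorem \ref{thm:B} with $B=A$ shows that (4) implies (1), and Theorem \ref{thm:C} shows that (1) and (5) are equivalent.

Assume (3), and write the ADR algebra in question as $R_{B\op}$ with $B$ basic. The rings $\RD(R_A)$ and $S_B$ are basic and Morita equivalent, hence isomorphic. An isomorphism induces a bijection $\rho=\sigma$ satisfying \eqref{eq:match}. By Proposition \ref{prop:labels}, it matches the projective modules with labels $\lab{i,0}$ with those with labels $[y,q^B_y]$. So $A\cong B$ as rings, by Remark \ref{rem:corner}. By Theorem \ref{thm:B}, the algebra $A$ is left rigid and $B$ is right rigid. Thus $A$ is rigid. This also proves the last assertion of the theorem.
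\end{proof}

\section{Other quasihereditary structures}\label{sec:orders}

Let $\sqsubseteq$ be any partial order on $\Lambda$ for which $R=R_A$ is quasihereditary, and fix a total order $\le$ refining it. Let $T'=\bigoplus_{w\in\Lambda}T'(w)$ be the corresponding characteristic tilting module. Denote by $e\in R$ the idempotent belonging to the summand $A$ of $G$, so that $eRe=A$.

\subsection{Preliminary results}

For local algebras there is only one possible order.

\begin{lem}\label{lem:local}
If $A$ is local, then $\le$ coincides with $\unlhd$.
\end{lem}
\begin{proof}
Identify $\Lambda$ with the set of modules $A/J^j$, $1\le j\le L$. Suppose that the $m$ largest elements are $A/J>\dots>A/J^m$, where $0\le m<L$, and let $A/J^j$ be the next one. The standard module with this label contains its top only once. So every noninvertible endomorphism of the corresponding projective $R$-module factors through a sum of projective modules with larger labels. In particular, for $x\in J$, right multiplication by $x$ on $A/J^j$ factors through a module annihilated by $J^m$. Hence $J^{m+1}\subseteq J^j$. Since $m<j\le L$, this forces $j=m+1$. The lemma follows by induction on $m$.
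\end{proof}

\begin{lem}\label{lem:restrict}
Let $A$ be selfinjective, and suppose that $\End_R(T')$ is Morita equivalent to an ADR algebra. Then the right $A$-modules $D(eT'(w))$, $w\in\Lambda$, are isomorphic to the modules $e_kA/e_kJ^m$ with $1\le k\le n$ and $1\le m\le q_k$, each of which occurs once.
\end{lem}
\begin{proof}
By assumption there is an additive duality $\Psi:\add T'\to\add G_{B\op}$ for some $B$. The injective module $\Pi=D(eR)\cong\Hom_A(G,DA)$ is isomorphic to $Re$, because $A$ is selfinjective. Hence $\Pi\in\add T'$.

We claim that $\Psi\Pi$ is projective. Its projective cover is an epimorphism in $\add G_{B\op}$, so it corresponds to a monomorphism $g:\Pi\to X$ in the category $\add T'$. Thus $e\Ker g\cong\Hom_R(\Pi,\Ker g)=0$. No nonzero submodule of $D(eR)$ is annihilated by $e$. So $g$ is injective, and therefore splits. This proves the claim.

We may thus write $\Psi\Pi\cong fB$, where $f$ is a sum of some of the $f_y$. Then $fBf\cong\End_R(\Pi)\op\cong A$. The radical of $fBf$ is $fJ_Bf$, so the Loewy length of $f_yBf$ over $fBf$ is at most $q_y^B$. Counting indecomposable objects, and using Lemma \ref{lem:selfinj}, we find
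\[
|\Lambda|=\sum_yq_y^B\ \ge\sum_{y:\,f_yf\neq0}q_y^B\ \ge\ \sum_iq_i=\sum_il_i=|\Lambda| .
\]
Hence $f=1$, and we may identify $B$ with $A$. For $X\in\add T'$ we then have isomorphisms of right $A$-modules
\[
\Psi X\cong\Hom_{B\op}(\Psi\Pi,\Psi X)\cong\Hom_R(X,D(eR))\cong D(eX).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The conditions are sufficient by Corollary \ref{cor:CE}. For local algebras they are necessary by Lemma \ref{lem:local} and Theorem \ref{thm:A}. So let $A$ be selfinjective, and suppose that $\End_R(T')$ is Morita equivalent to an ADR algebra. By Lemma \ref{lem:selfinj}, we have $l_i=q_i$, and the notation $\Soc_jA$ is unambiguous.

\emph{Step 1: a counting argument.} Let $I$ be an initial segment of $(\Lambda,\le)$. Let $j_i$ be the largest $j$ with $(i,j)\in\Lambda\setminus I$. Let $m_i$ be the largest $m\le q_i$ such that $e_iA/e_iJ^m\cong D(eT'(w))$ for some $w\in I$. In both cases the value is $0$ if no such integer exists. We claim that
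\begin{equation}\label{eq:ann}
e_kAe_i\Soc_{j_i}A\subseteq J^{m_k}\qquad\text{for all $i$ and $k$.}
\end{equation}
We may assume that $j_i,m_k>0$. Let $a\in e_kAe_i$ and $b\in e_i\Soc_{j_i}A$. Right multiplication by $ab$ on $A$ factors through $P_i/J^{j_i}P_i$. So the element $ab\in eRe$ lies in the ideal of $R$ generated by the idempotent with label $(i,j_i)$. For $w\in I$, the module $T'(w)$ has no composition factor $L_{i,j_i}$, and is therefore annihilated by this ideal. Hence $ab$ annihilates $e_kA/e_kJ^{m_k}$, which proves \eqref{eq:ann}.

Taking $k=i$, we obtain
\begin{equation}\label{eq:squeeze}
e_iJ^{q_i-j_i}\subseteq\Soc_{j_i}(e_iA)\subseteq e_iJ^{m_i},
\end{equation}
and so $j_i+m_i\le q_i$. By the definition of $j_i$, we have $|\Lambda\setminus I|\le\sum_ij_i$. By Lemma \ref{lem:restrict}, we have $|I|\le\sum_im_i$. Thus
\[
|\Lambda|=|\Lambda\setminus I|+|I|\le\sum_i(j_i+m_i)\le\sum_iq_i=|\Lambda| .
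\]
All these inequalities are therefore equalities, that is,
\begin{equation}\label{eq:segment}
j_i+m_i=q_i\quad\text{for all $i$},\qquad I=\{(i,j)\in\Lambda:j>j_i\}.
\end{equation}

\emph{Step 2: $A$ is rigid.} Let $I$ grow from $\emptyset$ to $\Lambda$, one element at a time. By \eqref{eq:segment}, the number $j_i$ takes every value between $0$ and $q_i$, and the inclusions \eqref{eq:squeeze} are equalities. So every $e_iA$ is rigid. Hence all $Q_i$, and therefore all $P_i$, are rigid.

Let $i\to k$ be an arrow, and take $a\in e_kJe_i\setminus J^2$. By rigidity, the least $h$ with $J^ha=0$ is $l_i-1$, and the least $h$ with $aJ^h=0$ is $q_k-1$. Lemma \ref{lem:selfinj} gives $l_i=q_k=l_k$. As $A$ is connected, $l_i=q_i=L$ for all $i$, and $A$ is rigid.

\emph{Step 3: the standard modules.} For any initial segment $I$, the inclusion \eqref{eq:ann} now reads $e_kAe_i\subseteq V(m_k,m_i)$. By Lemma \ref{lem:rigid} and \eqref{eq:segment},
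\begin{equation}\label{eq:depth}
e_kAe_i\subseteq J^{j_i-j_k}.
\end{equation}

Fix $(i,j)\in\Lambda$. By \eqref{eq:segment}, we have $(i,j')\le(i,j)$ for $j'\ge j$. In view of Theorem \ref{thm:conde}(1), it remains to show that $\Hom_A(G,JP_i/J^jP_i)$ is generated by projective modules with labels greater than $(i,j)$.

A nonzero map $P_k/J^mP_k\to JP_i/J^jP_i$ is right multiplication by an element $a\in e_kJ^re_i\setminus J^{r+1}$, for some $1\le r<j$. As $a\in U(j,m)=J^{j-m}$, we have $m\ge j-r$. So the map factors through $P_k/J^{j-r}P_k$. Let $I$ be the initial segment with largest element $(k,j-r)$. Then $j_k<j-r$ by \eqref{eq:segment}, and $j_i-j_k\le r$ by \eqref{eq:depth}. Hence $j_i<j$, that is, $(i,j)\in I$. Therefore $(i,j)<(k,j-r)$, as required.
\end{proof}

\subsection{Two examples}

Theorem \ref{thm:D} does not extend to all Artin algebras.

\begin{ex}\label{ex:order}
Let $A$ be the path algebra of $1\to2$. Every indecomposable module is of the form $P_i/J^jP_i$, and also of the form $\Soc_mQ_k$, so $R_A\cong S_A$. The quiver of $R_A$ has no oriented cycles. Hence $R_A$ is quasihereditary for an order whose standard modules are all projective. The Ringel dual for this order is $R_A\cong S_A$, although $A$ is not rigid.
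\end{ex}

We do not know a description of all pairs $(A,\sqsubseteq)$ for which the Ringel dual is $S_A$. The next example shows that a derived equivalence between $R_A$ and $S_A$ does not imply rigidity.

\begin{ex}\label{ex:derived}
Let $A=K[x,y]/(xy,x^2-y^3)$, where $K$ is a field. This algebra is local and selfinjective of Loewy length $4$. We have $\Soc_1A=J^3$ and $\Soc_3A=J$, but $\Soc_2A=J^2+Kx$. So $A$ is not rigid. Put $M=A\oplus J\oplus J^3$. By Corollary \ref{cor:H} and the description of $S_A$,
\[
\RD(R_A)\cong\End_A(M\oplus J^2)\op,\qquad S_A\cong\End_A(M\oplus\Soc_2A)\op .
\]
Consider the exact sequence
\[
0\longrightarrow\Soc_2A\xrightarrow{\ \varphi\ }J\oplus J^3\xrightarrow{\ \psi\ }J^2\longrightarrow0,
\]
where $\varphi(u)=(u,-yu)$ and $\psi(u,c)=yu+c$. Every map between ideals of $A$ is multiplication by an element of $A$. For maps $J\to J^2$ and $\Soc_2A\to J^3$, this element lies in $J=yA+Kx$. Since $xJ\subseteq J^3$, these maps factor through $\psi$ and $\varphi$, respectively. Maps from $A$ or $J^3$ to $J^2$ clearly factor through $\psi$, and maps from $\Soc_2A$ to $A$ or $J$ factor through $\varphi$.

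Thus the middle term lies in $\add M$, the map $\varphi$ is a left $\add M$-approximation, and $\psi$ is a right $\add M$-approximation. For any such sequence with end terms $X$ and $Y$, the rings $\End_A(M\oplus X)$ and $\End_A(M\oplus Y)$ are derived equivalent (\cite[Theorem 1.1]{HX}). So $R_A$, $\RD(R_A)$ and $S_A$ are all derived equivalent.
\end{ex}

\section{Ringel duals which are ADR algebras}\label{sec:same}

We conclude by comparing $\RD(R_A)$ with $R_B$ itself, using the functor $H$ of Corollary \ref{cor:H}.

\begin{proof}[Proof of Theorem \ref{thm:E}]
Let $A$ be a selfinjective Nakayama algebra. Both the modules $J^jP_i$ and the modules $P_i/J^jP_i$ run through all indecomposable $A$-modules. So $\RD(R_A)\cong R_A$ by Corollary \ref{cor:H}. This case is also contained in \cite[Theorem C]{CE}.

Conversely, a Morita equivalence gives an additive equivalence $F:\add T\to\add G_B$. Put $X_{i,j}=FT\lab{i,j}$, and set $T\lab{i,l_i}=0$. The element $e_i$ defines a morphism $T\lab{i,j+1}\to T\lab{i,j}$, which the faithful functor $H$ sends to a proper inclusion. It is therefore a noninvertible monomorphism in $\add T$. Since $B\in\add G_B$, its image under $F$ is a proper embedding $X_{i,j+1}\to X_{i,j}$. So every simple $B$-module is among the modules $X_{i,l_i-1}$, and $B$ has at most $n$ simple modules.

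A noninvertible morphism $T\lab{k,l}\to T\lab{i,0}$ is given by an element $a\in e_kAe_i$, where $l\ge1$ or $a\in J$. In either case $a\in U(1,l)$, so the morphism factors through $T\lab{i,1}$. Hence no noninvertible map from an indecomposable object of $\add G_B$ to $X_{i,0}$ is surjective. The projective cover of $X_{i,0}$ is indecomposable and lies in $\add G_B$. It follows that $X_{i,0}$ is projective.

The $n$ modules $X_{i,0}$ are pairwise nonisomorphic, so $\bigoplus_iX_{i,0}\cong B$. By Remark \ref{rem:corner} we get $B\cong A$, and under this identification $F\cong\Hom_B(B,F-)\cong H$. Thus $H$ is full, and $A$ is selfinjective by Corollary \ref{cor:H}. Moreover each $JP_i\cong X_{i,1}$ is zero or has a simple top. By induction on $j$, the same holds for every $J^jP_i$. So all $P_i$, and hence all $Q_i$, are uniserial, and $A$ is a Nakayama algebra.
\end{proof}

\end{document}
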